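# How Well Can K Characteristics Approximate Choice Data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Narita and Saito proved that random-coefficient discrete choice models approximate every random utility model on $n$ alternatives exactly when the characteristic vectors are affinely independent. This requires $K\ge n-1$ characteristics. We determine the size of the error for every smaller $K$. In total variation, uniformly over choice sets, the worst-case error of the best characteristics has order $1/n+\log (n-K)!/\log n!$. The result allows fixed effects and any shock distribution without ties, and it needs only binary and ternary choice sets. When all choice sets count and $n-K$ exceeds every power of $\log n$, the error is asymptotically equal to $\log (n-K)!/\log n!$. In particular, a fixed tolerance $\delta$ requires $(1-\delta+o(1))n$ characteristics.

## 1 Introduction

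Applications of mixed logit and related models usually describe many alternatives by a few characteristics. The fitted model is then used to predict demand when alternatives are added or removed. It is therefore useful to know how much accuracy across choice sets is lost by keeping the list of characteristics short.

Chang, Narita and Saito (2026), henceforth CNS, identify when nothing is lost. With $n$ alternatives, all random utility models can be approximated arbitrarily well if and only if the characteristic vectors $x_j\in\mathbb R^K$ are affinely independent. For $K\le n-2$, their theorem shows that some error remains but gives no bound on it. For instance, it leaves open whether $\sqrt n$ well-chosen characteristics could keep every prediction within one percentage point of the truth.

This paper determines the error. A researcher fixes a shock distribution and designs $K$ characteristics. She then observes a random utility model and fits the fixed effects and the distribution of the coefficients to it. Her loss is the largest total variation distance, over choice sets, between fitted and true choice probabilities.

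Theorem 1 shows that her minimax loss is governed by

$$
\phi(n,K)=\frac{\log (n-K)!}{\log n!}.
$$

For every $K\le n-2$, the loss is within absolute constant factors of $\phi+1/n$. If all choice sets count and $n-K$ grows faster than every power of $\log n$, the loss is $(1+o(1))\phi$. Thus $\sqrt n$ characteristics leave an error tending to one, and an error of one percentage point requires about $0.99n$ characteristics. The theorem also dispenses with the assumptions of CNS that the shocks have a density and a convex support.

Section 2 sets out the model. Section 3 states the theorem and describes the characteristics and populations behind the bounds. The appendix contains the proofs.

### Related Literature

The closest result is Theorem 1 of CNS. We use two of their ideas: mixing a ranking with its reverse, and cancelling fixed effects by subtracting the utilities of two opposed consumers. They then argue by compactness and adjacency in the random utility polytope, and they compute errors numerically in examples. McFadden and Train (2000) prove approximation when the number of characteristics may grow without bound. Norets and Takahashi (2013) show that fixed effects suffice on a single choice set.

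Chierichetti, Kumar and Tomkins (2021) also study approximation over all choice sets. They determine, up to logarithmic factors, the number of logit components needed when utilities are unrestricted. Here the number of components is unrestricted and the dimension of the utilities is limited.

The rankings that a linear model represents exactly are studied by Cover (1967), Good and Tideman (1977), and Kamiya, Takemura and Terao (2011). Our Lemma 3 is a standard bound of this kind; see Zaslavsky (1975) and, for several rankings at once, Kabluchko, Vysotsky and Zaporozhets (2017). Other borrowed tools are credited where they are used.

## 2 Model

**Alternatives and choice sets:** The set $J$ has $n\ge3$ alternatives. The family $\mathcal D$ of nonempty choice sets includes every set of two or three alternatives. It is *complete* if it includes every nonempty subset of $J$.

**Characteristics:** Alternative $j$ has characteristics $x_j\in\mathbb R^K$, and $x=(x_j)_{j\in J}$.

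**Rankings:** A ranking is a bijection $\pi:J\to\{1,\dots,n\}$, with larger values preferred. Its reverse is $\pi^-$. Let $\rho^\pi(D,j)$ equal one if $j$ is the best element of $D$ under $\pi$, and zero otherwise. The set $\mathcal P_r$ of random utility models is the convex hull of the functions $\rho^\pi$.

**Shocks:** Throughout, the shock vector $\varepsilon\in\mathbb R^J$ has a Borel distribution $\mu$ under which $\varepsilon_j-\varepsilon_l$ has no atoms for $j\ne l$. This assumption only rules out ties. Shocks may be dependent, and their support may be disconnected.

**Definition 1.** A *random-coefficient additive random utility model*, or *model* for short, has the form

$$
\rho(D,j)=\mathbb P\big(u_j>u_l\text{ for all }l\in D\setminus\{j\}\big),\qquad u_j=\beta\cdot x_j+\eta_j+\varepsilon_j,
$$

for $j\in D$. The fixed effects $\eta\in\mathbb R^J$ are nonrandom and common to all choice sets. The vector $\beta$ is independent of $\varepsilon$ and has an arbitrary distribution. Let $\mathcal P_{ra}(x|\mu)$ be the set of all such $\rho$.

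**Definition 2.** The distance between two stochastic choice functions is

$$
\operatorname{dist}(\hat\rho,\rho)=\max_{D\in\mathcal D}\ \frac12\sum_{j\in D}|\hat\rho(D,j)-\rho(D,j)|.
$$

The *approximation error* and the *minimax error* are

$$
\operatorname{err}(\hat\rho,x|\mu)=\inf_{\rho\in\mathcal P_{ra}(x|\mu)}\operatorname{dist}(\hat\rho,\rho),\qquad
\operatorname{Err}(n,K|\mu)=\inf_x\sup_{\hat\rho\in\mathcal P_r}\operatorname{err}(\hat\rho,x|\mu).
$$

A distance of at most $\delta$ means that the share of every group of alternatives, in every choice set, is predicted to within $\delta$. The numerical work of CNS uses a Euclidean average instead. Both distances give the same notion of arbitrarily good approximation.

## 3 Main Result

**Theorem 1.**

*(i) There are absolute constants $C_1,C_2>0$ such that, for all $n\ge3$, $0\le K\le n-2$, $\mu$ and $\mathcal D$,*

$$
C_1\Big(\frac1n+\frac{\log (n-K)!}{\log n!}\Big)\le \operatorname{Err}(n,K|\mu)\le C_2\Big(\frac1n+\frac{\log (n-K)!}{\log n!}\Big).
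$$

*(ii) Let $\mathcal D$ be complete. Along every sequence of triples $(n,K,\mu)$ with*

$$
n\to\infty,\qquad \frac{\log(n-K)}{\log\log n}\to\infty, \tag{1}
$$

*we have*

$$
\operatorname{Err}(n,K|\mu)=(1+o(1))\,\frac{\log (n-K)!}{\log n!}.
$$

*The upper bounds in both parts hold without fixed effects.*

The lower bounds apply to every specification $x$. Since only utility differences matter, $K$ can be replaced in them by the dimension of the affine hull of the $x_j$. They therefore cover every failure of affine independence.

Compare with the $n-1$ characteristics needed for zero error. Omitting about $\log n/\log\log n$ of them costs, up to a constant factor, no more than omitting one. With complete $\mathcal D$, omitting $n^\gamma$ of them, for $0<\gamma<1$, costs asymptotically $\gamma n^{\gamma-1}$. Omitting a fixed fraction costs that fraction.

**Corollary 1.** *Let $\mathcal D$ be complete. As $n\to\infty$, uniformly in $K\le n-2$ and $\mu$,*

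$$
\operatorname{Err}(n,K|\mu)=1-\frac Kn+o(1).
$$

*Hence, for fixed $\delta\in(0,1)$, the least $K$ with minimax error at most $\delta$ is $(1-\delta+o(1))n$.*

Indeed, part (ii) applies when $1-K/n$ stays away from zero, and part (i) applies when it tends to zero.

**Remark 1.** Our hard target may depend on $\mu$, whereas CNS find one target with positive error for every $\mu$ in their class. A uniform bound must allow this dependence. For a fixed target, a suitable $\mu$ with a positive density makes the error arbitrarily small with $\beta=0$.

**Remark 2.** Neither hypothesis of part (ii) can simply be dropped. At $K=n-2$ the error has order $1/n$, while $\phi=o(1/n)$. If $\mathcal D$ has only binary and ternary sets, the uniform logit model is within $2/3$ of every target. Outside the scope of part (ii), we determine the order of the error but not its leading constant.

### 3.1 Characteristics That Attain the Bound

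**Proposition 1.** *For $K\le n-2$ and any $\mu$ and $\mathcal D$, the following bounds hold even when $\eta$ is restricted to be zero.*

*(i) $\operatorname{Err}(n,K|\mu)\le (n-K+1)/n$.*

*(ii) $\operatorname{Err}(n,K|\mu)\le C_2(\phi+1/n)$.*

*(iii) Under (1), $\operatorname{Err}(n,K|\mu)\le(1+o(1))\phi$.*

Each construction imitates a ranking by sending a random set of alternatives to the bottom and ordering the rest correctly. Part (i) sacrifices about one alternative for each missing characteristic. Parts (ii) and (iii) sacrifice fewer, because the identities of the sacrificed alternatives also carry information about the ranking.

### 3.2 Populations That Are Hard to Approximate

Two opposed types already force an error of the optimal order.

**Proposition 2.** *Let $K\le n-2$, and let $\mathcal D$ consist of the binary and ternary sets. For any $x$ and $\mu$, put*

$$
\Delta=\max_\pi\ \operatorname{err}\big(\tfrac12\rho^\pi+\tfrac12\rho^{\pi^-},x\,\big|\,\mu\big).
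$$

*Then (i) $\Delta\ge 1/(24(K+2))$, and (ii) $\Delta\ge C\phi$ for an absolute constant $C>0$.*

Fixed effects can reproduce one type perfectly. For the sharp constant we use many types, which must all share the same fixed effects.

**Proposition 3.** *Let $\mathcal D$ be complete. Along every sequence of $(n,K,x,\mu)$ satisfying (1),*

$$
\sup_{\hat\rho\in\mathcal P_r}\operatorname{err}(\hat\rho,x|\mu)\ge(1-o(1))\phi .
$$

Enlarging $\mathcal D$ cannot reduce the distance, so Propositions 1–3 imply Theorem 1.

# Appendix: Proofs

Write $s=n-K$. Logarithms are natural, and $\mathbf e_i$ denotes a standard basis vector. For $2\le s\le n$, the number $\phi$ is within a factor of two of $s\log s/(n\log n)$. Their ratio tends to one as $s\to\infty$.

An alternative $j$ is a *$\pi$-record* of a vector $u$ if $u_j>u_l$ whenever $\pi(l)<\pi(j)$. "Increasing" means strictly increasing unless stated otherwise. Other symbols are local to each proof.

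## A Proof of Proposition 1

We use two lemmas.

**Lemma 1.** *Suppose that for each $\pi$ there is a finitely supported random $\beta$ such that each alternative is a $\pi$-record of $(\beta\cdot x_j)_j$ with probability at least $1-\delta$. Then every $\hat\rho\in\mathcal P_r$ has approximation error at most $\delta$, even with $\eta=0$.*

**Lemma 2.** *Let $p,h\ge2$, $\ell\ge1$ and $1\le b\le h$ be integers with*

$$
p^\ell\ge s,\qquad h(s+1)(h^2p)^b\le K. \tag{2}
$$

*Put $t=\lceil s\ell/(b+\ell)\rceil$. Then some $x$ satisfies the hypothesis of Lemma 1 with $\delta=(1-1/h)^{-2}(t+1)/K$.*

### A.1 Proof of the Proposition

*Part (i).* The bound is trivial for $K\le1$. Otherwise let $k=\lfloor K/2\rfloor$. We use the trigonometric moment curve (see Gale, 1963). Place the alternatives at distinct points $\theta_j$ of the circle and set $x_j=(\cos i\theta_j,\sin i\theta_j)_{i=1}^k$, with an extra zero if $K$ is odd. Up to an additive constant, every trigonometric polynomial of degree at most $k$ is then a systematic utility.

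Let $S$ be a uniformly chosen set of $2k$ cyclically consecutive alternatives. By interpolation, some such polynomial orders $S$ as $\pi$ does. The product $\prod_{j\in S}\sin((\theta-\theta_j)/2)$ is a trigonometric polynomial of degree $k$. It vanishes on $S$ and has one strict sign on $J\setminus S$. Adding a suitable multiple of it puts $J\setminus S$ below $S$, and every member of $S$ becomes a record. Lemma 1 gives the bound $1-2k/n\le(s+1)/n$.

*Part (ii).* We may assume that $n$ is large. If $s>n^{1/6}$, use part (i). Otherwise take $p=h=s$, $\ell=1$ and $b=\min\{s,\lfloor\log n/(6\log s)\rfloor\}$. Then $s(s+1)s^{3b}\le2n^{5/6}\le K$, so (2) holds. Lemma 2 applies with $t\le2+6s\log s/\log n$.

*Part (iii).* Passing to subsequences, assume that $\log s/\log n$ converges. If the limit is one, use part (i). Otherwise $K\sim n$. Take

$$
h=\lceil\log n\rceil,\qquad p=\big\lceil\exp\sqrt{\log s\,\log\log n}\,\big\rceil,\qquad \ell=\lceil\log s/\log p\rceil,
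$$

and let $b$ be the largest integer allowed by (2). By (1), $\log h=o(\log p)$ and $\log p=o(\log s)$. Hence $\ell\sim\log s/\log p$ and $b\sim\log(n/s)/\log p$, and eventually $1\le b\le h$. Therefore $t+1\sim s\log s/\log n$, and Lemma 2 gives the claim. ∎

### A.2 Proof of Lemma 1

Use the coefficient $\lambda\beta$ and let $\lambda\to\infty$. If the $\pi$-best element of $D$ is a record, its choice probability given $\beta$ tends to one. So the upper limit of the distance to $\rho^\pi$ is at most $\delta$. For a mixture of rankings, mix the corresponding distributions of $\beta$ and use convexity of the distance. ∎

### A.3 Proof of Lemma 2

Call $s$ of the alternatives *anchors* and the other $K$ *ordinary*. A ranking $\pi$ gives the anchors relative ranks $v\in\{0,\dots,s-1\}^s$.

**Step 1: Encoding $v$.** We have $t\le s$ and $tb\ge(s-t)\ell$. So the base-$p$ digits of $v_{t+1},\dots,v_s$ fit into $t$ vectors $d_k\in\{0,\dots,p-1\}^b$. There are linear maps $G_k:\mathbb R^b\to\mathbb R^s$, independent of $v$, with

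$$
v=\sum_{k=1}^t(v_k\mathbf e_k+G_kd_k).
$$

Let $Y=\{0,\dots,h^2p-1\}^b$. For $y\in Y$ and a large number $\Omega$, define

$$
w_{k,y}=\Omega\mathbf e_k+G_ky\quad(1\le k\le t),\qquad w_{0,y}=-\sum_{k=1}^tw_{k,y}.
$$

Draw $\zeta$ uniformly from $\{0,\dots,h^2p-p-1\}^b$. This set has $(1-h^{-2})^b|Y|\ge(1-1/h)|Y|$ elements. The shift spreads usage evenly over the labels $(k,y)$, as in smooth decoding (Katz and Trevisan, 2000). We have $\zeta+d_k\in Y$ and

$$
w_{0,\zeta}+\sum_{k=1}^t\Big(1+\frac{v_k}\Omega\Big)w_{k,\zeta+d_k}=v+O(1/\Omega). \tag{3}
$$

**Step 2: The sacrificed set.** Assign each label $(k,y)$ to $R=\lfloor K/((t+1)|Y|)\rfloor$ ordinary alternatives. Let $w^i$ be the vector with the label of $i$, and put $w^i=0$ if $i$ has no label. For each of the $t+1$ labels in (3), pick one of its alternatives uniformly. Call the resulting set $F$. Then (3) reads $\sum_{i\in F}\lambda_iw^i=v+O(1/\Omega)$, with all $\lambda_i\ge1$.

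By (2), $R\ge(1-1/h)K/((t+1)|Y|)$. So each alternative belongs to $F$ with probability at most $(1-1/h)^{-2}(t+1)/K$.

**Step 3: The characteristics.** Index the characteristics by the ordinary alternatives. Give an ordinary $i$ the vector $x_i=\mathbf e_i$. Give anchor $j$ the vector $x_j=-\tau(w^i_j)_i$, where $\tau>0$.

Set $\beta_i=-\lambda_i/\tau$ for $i\in F$. Choose the other $\beta_i$ so that, together with the values $v$ for the anchors, they order $J\setminus F$ as $\pi$ does. The anchors' systematic utilities are $v+O(1/\Omega)+O(\tau\Omega)$, and those of $F$ tend to $-\infty$ as $\tau\to0$.

There are finitely many rankings and outcomes of the randomization. We can therefore fix $\Omega$ large and then $\tau$ small so that every alternative outside $F$ is always a record. ∎

## B Proof of Proposition 2

Part (ii) needs three lemmas. The first bounds the number of orderings available in an affine subspace.

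**Lemma 3.** *Divide $N$ coordinates into $G$ cells of sizes $N_1,\dots,N_G$. Let $H\subset\mathbb R^N$ be an affine subspace of codimension at least $d$, and let $z\ge1$. The vectors of $H$ induce at most*

$$
z^{-d}\prod_{g=1}^G z(z+1)\cdots(z+N_g-1)
$$

*tuples of strict orderings of the cells. In particular, if the cells are ordered uniformly and independently, then $H$ contains a vector increasing along every cell with probability at most $z^{-d}\exp(zG(1+\log N))$.*

The second shows that an ordering that rarely inverts any given pair is usually in a small set.

**Lemma 4.** *For each $p\ge0$ there is a set $\mathcal T$ of at most $n^{2+6pn}$ orderings of $\{1,\dots,n\}$ with the following property. A random ordering that inverts each pair with probability at most $p$ belongs to $\mathcal T$ with probability at least $1/2$.*

When $s$ is close to $\log n$, Lemma 3 is too weak for a uniformly drawn ranking. The third lemma supplies another distribution.

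**Lemma 5.** *Let $c$ be sufficiently large and $n\ge c^{16}$. Suppose the vectors $a_j\in\mathbb R^c$, $j\in J$, sum to zero and any $c$ of them are linearly independent. There are a set $B$ of $c^{15}$ alternatives and a random ranking $\pi$ such that:*

*(a) the alternatives outside $B$ are consecutive in $\pi$, in a nonrandom order;*

*(b) for every linear subspace $W\subset\mathbb R^c$ of dimension at most $c/4$,*

$$
\mathbb P\Big(\sum_jv_ja_j\in W\text{ for some }v\text{ increasing along }\pi\Big)\le c^{-c/100}.
$$

Both parts use the following fact.

**Observation.** *If a model is within $\delta$ of $\frac12\rho^\pi+\frac12\rho^{\pi^-}$, then on any given triple, $u$ fails to be monotone along $\pi$ with probability at most $4\delta$.*

Indeed, let $j$ be ranked between $i$ and $l$. It is best in the triple with probability at most $\delta$. It is worst with probability

$$
1-\mathbb P(u_j>u_i)-\mathbb P(u_j>u_l)+\mathbb P(j\text{ is best})\le3\delta .
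$$

### B.1 Proof of Proposition 2 (i)

Take $k=\max\{K+2,3\}$ alternatives and restrict all vectors to them. There is a nonzero $a\in\mathbb R^k$ with $\sum a_j=0$ and $\sum a_jx_j=0$. After changing its sign if necessary, label the alternatives so that $a_1\le\dots\le a_k$ and $a_2\le0$.

Let $\pi$ order them $1,2,3,\dots,k$ from worst to best, and let $\pi'$ order them $2,1,3,\dots,k$. In both orders, the alternatives with $a_j>0$ come last. If $u$ is increasing along either order, choose $\theta$ strictly between the utilities of those alternatives and the rest. Then $a\cdot u=\sum a_j(u_j-\theta)>0$. If $u$ is decreasing, then $a\cdot u<0$.

Suppose that $\Delta<\delta<1/(24(K+2))$, and put $\gamma=4(k-1)\delta<1/6$. Take models within $\delta$ of the targets for $\pi$ and $\pi'$. Realize their utilities $u,u'$ with a common shock $\varepsilon$, independent of $(\beta,\beta')$.

Apply the Observation to consecutive triples. Each of $u,u'$ is monotone along its order except with probability $4(k-2)\delta\le\gamma$. The binary set $\{1,2\}$ then shows that each direction has probability at least $1/2-\gamma$.

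Now $a\cdot u=a\cdot\eta+a\cdot\varepsilon$, and likewise for $u'$. So the events $\{a\cdot u>0\}$ and $\{a\cdot u'>0\}$ depend only on $\varepsilon$ and are nested. Their intersection $H^+$ has probability at least $1/2-\gamma$. The same holds for $H^-=\{a\cdot u<0,\ a\cdot u'<0\}$.

By Fubini's theorem, fix $(\beta,\beta')$ so that $u$ and $u'$ are both monotone outside a set of shocks of measure at most $2\gamma$. Since $2\gamma<1/2-\gamma$, both are monotone at some shock in $H^+$ and at some shock in $H^-$. The number $(u_2-u_1)-(u'_2-u'_1)$ is positive at the first shock and negative at the second. But it does not depend on the shock. This is a contradiction. ∎

### B.2 Proof of Proposition 2 (ii)

Suppose that $\Delta/\phi\to0$ along a sequence of instances, and put $\delta=2\Delta$. Part (i) gives $\delta n\ge1/12$. Hence $n,s\to\infty$, $\delta\to0$, and

$$
(1+\delta n)\log n=o(s\log s). \tag{4}
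$$

For each $\pi$, fix a model at distance less than $\delta$ from its target. Choice probabilities are continuous in $x$ by dominated convergence. After a small perturbation, we may therefore assume that any $K+1$ of the $x_j$ are affinely independent.

**Step 1: Removing the fixed effects.** Fix $\pi$ and label the alternatives $1,\dots,n$ from worst to best. For $i<j$, apply the Observation to $\{1,i,j\}$ and $\{1,j,n\}$. It shows that $u_j-u_i$ and $u_n-u_1$ have different signs with probability at most $8\delta$.

Let $u'$ be an independent copy of $u$, and let $\mathcal E=\{u_n>u_1,\ u'_n<u'_1\}$. Eventually $\mathbb P(\mathcal E)\ge(1/2-\delta)^2\ge1/5$. The vector $v=u-u'$ almost surely has no ties, and

$$
\mathbb P(v_j<v_i\mid\mathcal E)\le\frac{16\delta}{1/2-\delta}\le40\delta\qquad(i<j). \tag{5}
$$

Moreover, $v$ lies in $H_\xi=\{(\beta\cdot x_j+\xi_j)_j:\beta\in\mathbb R^K\}$, where $\xi=\varepsilon-\varepsilon'$. The distribution of $\xi\in\mathbb R^J$ does not depend on $\pi$.

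Passing to a subsequence, one of the next two cases always holds.

**Step 2: The case $s\ge(\log n)^{4/3}$.** Take $\mathcal T$ from Lemma 4 with $p=40\delta$. By (4), $\log|\mathcal T|=o(s\log s)$. For every $\pi$, with probability at least $1/10$, the space $H_\xi$ contains a vector whose ordering, in the labels given by $\pi$, belongs to $\mathcal T$.

Now fix $\xi$ and draw $\pi$ uniformly. Each member of $\mathcal T$ becomes a uniform ranking of $J$, and $H_\xi$ has codimension at least $s$. Lemma 3 with $z=s^{1/4}$ bounds the probability of the same event by

$$
|\mathcal T|\,s^{-s/4}\exp\big(s^{1/4}(1+\log n)\big)\le|\mathcal T|\,s^{-s/4}e^{2s}\to0 .
$$

This contradicts Fubini's theorem.

**Step 3: The case $s<(\log n)^{4/3}$.** Put $c=s-1$ and $f=\lceil400\delta n\rceil$. By (4), $f\log n=o(c\log c)$. Since $\log n>c^{3/4}$, we also have $f^2=o(c)$, and eventually $n\ge c^{16}$.

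Fix $\pi$ and condition on $\mathcal E$. By (5) and Markov's inequality, with probability at least $4/5$ the vector $v$ inverts fewer than $f$ pairs $(i,i+1)$ and fewer than $f$ pairs $(i,i+f)$. In that event, $v$ is increasing on some residue class modulo $f$. Let $F$ consist of the alternatives in the intervals $[i-f+1,i+f]$ for which $(i,i+1)$ is inverted. Then $|F|\le2f^2$.

We claim that $v$ is increasing outside $F$. Take $i<j$ outside $F$. If no adjacent pair between them is inverted, then $v_i<v_j$. Otherwise the intervals $[i,i+f]$ and $[j-f,j]$ are disjoint, $v$ is increasing on each, and each meets the residue class. Again $v_i<v_j$.

Let $A:\mathbb R^J\to\mathbb R^c$ be linear with kernel $\{(\beta\cdot x_j+\alpha)_j:\beta\in\mathbb R^K,\alpha\in\mathbb R\}$. Its columns $a_j$ sum to zero. Any $c$ of them are independent, because a vector in the kernel with $K+1$ zero coordinates is zero.

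We can alter $v$ on $F$ to make it increasing along all of $\pi$. The image of the altered vector under $A$ lies in

$$
W_{\xi,F}=\operatorname{span}\big(\{A\xi\}\cup\{a_j:j\in F\}\big),
$$

which has dimension at most $2f^2+1\le c/4$. For every $\pi$, such an $F$ exists with probability at least $1/10$ over $\xi$.

Now fix $\xi$ and draw $\pi$ as in Lemma 5. By (a), $F\setminus B$ is a union of at most $f$ intervals of a fixed order. So $F$ belongs to a fixed family of at most $n^{2f}c^{32f^2}=\exp(o(c\log c))$ sets. By (b) and a union bound, the probability that such an $F$ exists tends to zero. This again contradicts Fubini's theorem. ∎

### B.3 Proof of Lemma 3

For a graph $\Gamma$ on the $N$ coordinates, let $r(\Gamma,H)$ count the orientations induced by vectors of $H$ with no tie on any edge. Put $P_\Gamma(z)=(-1)^N\chi_\Gamma(-z)$, where $\chi_\Gamma$ is the chromatic polynomial. It equals $z^N$ when there are no edges. Under deletion and contraction of an edge $ij$, it satisfies $P_\Gamma=P_{\Gamma-ij}+P_{\Gamma/ij}$. In particular, it is positive.

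We show that $r(\Gamma,H)\le z^{-\operatorname{codim}H}P_\Gamma(z)$ by induction on the number of edges. Without edges, this says $1\le z^{\dim H}$.

Suppose an orientation of $\Gamma-ij$ is induced with both signs of $u_i-u_j$. By convexity, it is also induced by a point of $H'=H\cap\{u_i=u_j\}$, and it determines an orientation of $\Gamma/ij$. If any such orientation exists, then $H'$ has the same codimension in $\{u_i=u_j\}$ as $H$ has in $\mathbb R^N$, and

$$
r(\Gamma,H)\le r(\Gamma-ij,H)+r(\Gamma/ij,H').
$$

If none exists, the last term can be dropped. Either way the induction closes.

Taking $\Gamma$ to be the union of the complete graphs on the cells gives the first claim. For the second, divide by $\prod_gN_g!$ and use $(z+i-1)/i\le e^{z/i}$. ∎

### B.4 Proof of Lemma 4

We use a limiting form of a classical symmetrization identity (Macdonald, 1995, Section III.1). For distinct numbers $y_1,\dots,y_n$ and any $b$,

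$$
\sum_{\tau\in S_n}\ \prod_{k<l}\frac{y_{\tau(l)}-y_{\tau(k)}+b}{y_{\tau(l)}-y_{\tau(k)}}=n!.
$$

To verify it, multiply by $\prod_{k<l}(y_l-y_k)$. The left side becomes the antisymmetrization of $\prod_{k<l}(y_l-y_k+b)$. Terms of degree below $\binom n2$ in $y$ antisymmetrize to zero, and the top term gives the right side.

Take $y_i=i$ and $b=1-1/n$. Then

$$
Q(\tau)=\frac1{n!}\prod_{i<j}\Big(1\pm\frac b{j-i}\Big)
$$

is a probability distribution on orderings, where the sign is negative exactly when $\tau$ inverts $(i,j)$.

We have $1+bt\ge(1+t)^b$ for $t\ge0$, and $\prod_{i<j}(1+1/(j-i))=n!$. So the natural order has mass at least $(n!)^{-1/n}\ge1/n$. Each inverted pair at distance $d$ divides this mass by $(d+b)/(d-b)$, and

$$
\prod_{d=1}^{n-1}\frac{d+b}{d-b}\le2n\prod_{d=2}^{n-1}\frac{d+1}{d-1}\le n^3 .
$$

There are at most $n$ pairs at each distance. A random ordering as in the lemma thus satisfies $\mathbb E\log(1/Q(\tau))\le(1+3pn)\log n$. By Markov's inequality, $\mathcal T=\{\tau:Q(\tau)\ge n^{-2-6pn}\}$ has the required properties. ∎

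### B.5 Proof of Lemma 5

We use the Steinitz lemma in the form of Grinberg and Sevast'yanov (1980): for any norm on $\mathbb R^c$, finitely many vectors of norm at most one and sum zero can be ordered so that every partial sum has norm at most $c$.

**Step 1: The random ranking.** Let $k=c^{14}$. Choose disjoint $c$-element sets $B_1,\dots,B_{k+1}$ successively, each maximizing the absolute determinant among the unused vectors. Put $B=B_1\cup\dots\cup B_k$ and $R=J\setminus B$. Change coordinates so that $B_{k+1}$ gives the standard basis.

By Cramer's rule, each vector unused before stage $i$ has coefficients in $[-1,1]$ in the basis $B_i$. Hence $\|a_j\|_\infty\le1$ for $j\in R$. Also, for every Euclidean unit vector $\theta$,

$$
S_\theta=\{j\in B:|\theta\cdot a_j|\ge c^{-3/2}\}\quad\text{has at least }k\text{ elements}. \tag{6}
$$

To see this, choose $l$ with $|\theta_l|\ge c^{-1/2}$ and expand $\mathbf e_l$ in each of the bases $B_1,\dots,B_k$.

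Let $\bar a$ be the mean of the $a_j$ over $R$. Order $R$ so that the partial sums of $a_j-\bar a$ have sup norm at most $2c$. Give the members of $B$ independent uniform positions $p_j\in[-1,1]$, with signs $\sigma_j$. Let $\pi$ order $B$ by position, with the block $R$ inserted at zero.

**Step 2: Passing to a vertex.** Enlarge $W$ to contain $\bar a$, so that $\dim W\le c/4+1$. Write $A_Bv=\sum_{j\in B}v_ja_j$; this map is onto $\mathbb R^c$. For $\omega\in[-c,c]^c$ and $\kappa\in\{-1,0,1\}^c$, define

$$
W_\kappa=W+\operatorname{span}\{\mathbf e_l:\kappa_l=0\},\qquad H_\kappa=\{v\in\mathbb R^B:A_Bv\in\omega-5c\kappa+W_\kappa\}.
$$

Fix $\omega$ so that, for every $\kappa$ and every ordering of $B$, if $H_\kappa$ contains a weakly increasing vector then it contains an increasing one. Almost every $\omega$ will do. Indeed, the increasing vectors map onto an open convex subset of $\mathbb R^c/W_\kappa$, the weakly increasing ones map into its closure, and its boundary has measure zero.

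Suppose the event in (b) occurs. Since $\sum a_j=0$, we may shift and rescale $v$ so that it ranges from $-1$ to $1$ on $R$. Summation by parts gives $\|\sum_{j\in R}v_j(a_j-\bar a)\|_\infty\le4c$. Hence the following system in $(v,y)\in\mathbb R^B\times[-5c,5c]^c$ has a solution:

$$
v\text{ is weakly increasing along }\pi,\qquad\sigma_jv_j\ge1\ \ (j\in B),\qquad A_Bv+y\in\omega+W. \tag{7}
$$

This polyhedron contains no line, so it has a vertex $(v,y)$. Let $g$ be the number of distinct values of $v$ other than $\pm1$. Put $\kappa_l=\pm1$ if $y_l=\pm5c$, and $\kappa_l=0$ otherwise.

Consider the sums of the $a_j$ over these $g$ level sets, together with the $\mathbf e_l$ for which $\kappa_l=0$. They are linearly independent modulo $W$, since a relation would let us move the vertex in two opposite directions. Thus $v\in H_\kappa$, and $H_\kappa$ has codimension at least $g$.

**Step 3: Vertices with $g\ge c/30$.** In this case, one of at most $3^c$ fixed affine subspaces of codimension at least $c/30$ contains an increasing vector. The ordering of $B$ is uniform. By Lemma 3 with $z=\sqrt c$, the probability is at most

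$$
3^c\,c^{-c/60}\exp\big(\sqrt c\,(1+15\log c)\big). \tag{8}
$$

**Step 4: Vertices with $g<c/30$.** Split $[0,1]$ into $c$ equal intervals, and divide $B$ into $c$ *layers* according to the interval containing $|p_j|$.

We may assume that every layer meets every $S_\theta$ in at least $k/(2c)$ elements. There are only $\exp(O(c\log c))$ distinct sets $S_\theta$, because they are determined by $2|B|$ hyperplanes in $\mathbb R^c$. By (6) and the Chernoff bound, a given layer fails for a given set with probability at most $e^{-k/(8c)}$. So the assumption fails with probability at most $c^{-c}$. It depends only on the $|p_j|$.

The vector $v$ has at most $g+1<c$ jumps. Hence there is a layer $I$ such that $v$ is constant on its positive part and on its negative part. On $I$ we can write $v_j=\alpha+\lambda\sigma_j$ with $\lambda\ge1$.

Let $W'$ be spanned by $W$, by $\sum_{j\in I}a_j$, and by the sums of the $a_j$ over the level sets of $v$ in $B\setminus I$. Then $\dim W'\le c/4+g+4\le c/2$. By (7),

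$$
\sum_{j\in I}\sigma_ja_j\ \text{ is within Euclidean distance }r=6c^{3/2}\text{ of }W'. \tag{9}
$$

Fix a layer $I$, and condition on all the $|p_j|$ and on the signs outside $I$. The space $W'$ is determined by at most $c/30+1$ cuts in the ordered set $B\setminus I$. It therefore has at most $c^{c/2+15}$ possible values.

**Step 5: For each such $W'$, event (9) has conditional probability at most $c^{-c}$.** We use the Fourier method for concentration functions (see Halász, 1977). Let $V$ be the orthogonal complement of $W'$, let $d=\dim V\ge c/2$, and let $t=\lfloor k/(2c^2)\rfloor$.

Choose $t$ disjoint $d$-tuples $I_1,\dots,I_t$ in $I$ such that, after projection onto $V$, each vector is at distance at least $c^{-3/2}$ from the span of its predecessors in its tuple. This can be done greedily. At each step, take a unit vector $\theta\in V$ orthogonal to the predecessors. Fewer than $k/(2c)$ elements have been used, so $I\cap S_\theta$ has an unused one.

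Let $Z$ be a centered Gaussian vector in $V$ with covariance $r^{-2}$ times the identity. For any $X$ within distance $r$ of $W'$, we have $\mathbb E\cos(Z\cdot X)\ge e^{-1/2}$, and this expectation is positive for every $X$. Averaging over the signs in $I$ and applying Hölder's inequality bounds the probability of (9) by

$$
e^{1/2}\,\mathbb E\prod_{j\in I}|\cos(Z\cdot a_j)|\le e^{1/2}\prod_{i=1}^t\Big(\mathbb E\prod_{j\in I_i}|\cos(Z\cdot a_j)|^t\Big)^{1/t}.
$$

Given its predecessors in a tuple, $Z\cdot a_j$ is normal with standard deviation at least $1/(6c^3)$. Reduced modulo the period of $|\cos|$, it has density $O(c^3)$. The integral of $|\cos|^t$ over a period is $O(t^{-1/2})=O(c^{-6})$. Each factor thus has conditional expectation $O(c^{-3})$. The displayed bound is at most $e^{1/2}(O(c^{-3}))^{c/2}\le c^{-c}$, as claimed.

Taking a union over layers and spaces $W'$, the case $g<c/30$ has probability at most $c^{-c}+c^{-c/2+16}$. Adding (8) gives at most $c^{-c/100}$ for large $c$. ∎

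## C Proof of Proposition 3

Passing to subsequences, either $s/n$ stays away from zero or $s/n\to0$. Both cases use the same construction.

### C.1 The Target and the Test Sets

Fix integers $h>M\ge3$, which stay constant as $n\to\infty$. Set aside $M$ alternatives $o_1,\dots,o_M$, called *markers*. From the others, form $G=h^M$ disjoint cells $C_q$, indexed by $q\in\{1,\dots,h\}^M$, each of size $w=\lfloor(n-M)/G\rfloor$. The cells contain $N=Gw=n-O(1)$ alternatives.

For $m=1,\dots,M$, the ranking $\pi_m$ puts $o_m$ first. The cells follow in decreasing order of $q_m$, with ties between cells broken in a fixed way. All remaining alternatives, including the other markers, come last. The $MG$ orderings within cells are uniform and independent. The target is

$$
\hat\rho=\frac1M\sum_{m=1}^M\rho^{\pi_m}.
$$

A *test* is a pair $(q,i)$ with $q\in\{1,\dots,h-1\}^M$ and $1\le i\le w$. Its choice set $D$ consists, for each $m$, of the $i$ worst elements of $C_{q+\mathbf e_m}$ under $\pi_m$. Let $j_m$ be the $\pi_m$-best of these $i$ elements. Type $m$ chooses $j_m$ from $D$, so the target is uniform on $\{j_1,\dots,j_M\}$.

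There are $N'=(h-1)^Mw\ge(1-M/h)N$ tests. For fixed $m$, different tests have different $j_m$.

A member of a cell is a *local $m$-record* of $u$ if its utility exceeds that of every member of its cell ranked below it by $\pi_m$. If a consumer chooses $j_m$ in a test, then $j_m$ is a local $m$-record. On the local $m$-records within a cell, $u$ and $\pi_m$ give the same ordering.

### C.2 The Case in Which $s/n$ Stays Away from Zero

Fix $T\ge2$, and take $M=T^2$ and $h=T^3$. For $T$ consumers with utilities $u^1,\dots,u^T$, let $Y$ count the pairs of a test and an index $m$ such that some consumer chooses $j_m$.

**Step 1: An accurate model makes $Y$ large.** Draw the consumers independently from a model within $\delta$ of the target. In a given test, the numbers $p_m=\min\{\rho(D,j_m),1/M\}$ sum to at least $1-\delta$. Since $1-(1-p_m)^T\ge Tp_m(1-T/M)$,

$$
\mathbb EY\ge TN'(1-\delta)(1-1/T)\ge TN(1-\delta-2/T). \tag{10}
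$$

**Step 2: For some target, $Y$ is small under every model.** Fix the $T$ shock vectors. As $\eta,\beta^1,\dots,\beta^T$ vary, the vector $(u^1,\dots,u^T)$ ranges over an affine subspace of dimension at most $n+TK$. By Lemma 3 with $z=n$, it induces at most $n^{n+TK}2^{nT}$ tuples of rankings.

Put $y=TK+2n$, and suppose one such tuple has $Y\ge y$. Select $y$ of the counted pairs. For each, put $j_m$ in a set $S_{t,m}$, where $t$ is the first consumer who chooses it. For fixed $m$, these sets are disjoint. On $S_{t,m}\cap C_q$, the orderings of $u^t$ and $\pi_m$ agree.

There are at most $(T+1)^{nM}$ such families of sets. For a fixed tuple and family, the probability of agreement, over the random target, is

$$
\prod_{t,m,q}\frac1{|S_{t,m}\cap C_q|!}\le\frac{(TMG)^y}{y!}.
$$

Since $y!\ge(n/e)^y$ and $y=O(n)$, the probability that some parameters give $Y\ge y$ without ties is at most

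$$
n^{n+TK}\,2^{nT}(T+1)^{nM}\frac{(TMG)^y}{y!}\le n^{-n}e^{O(n)}\to0 .
$$

By Fubini's theorem, we can fix a target for which the shocks permitting $Y\ge y$ have probability $o(1)$. As $Y\le Tn$ always, every model then satisfies $\mathbb EY\le TK+2n+o(n)$.

Combining this with (10) gives $\delta\ge s/n-4/T-o(1)$. Here $\phi\sim s/n$ stays away from zero and $T$ is arbitrary, so the proposition holds in this case.

### C.3 The Case $s/n\to0$

Fix $M\ge3$ and take $h=M^3$. Let $f_m(u)$ count the members of cells that are not local $m$-records of $u$. It suffices to consider models within distance $\delta\le\phi$ of the target, so $\delta\to0$.

**Step 1: Markers identify types.** Let $E_m$ be the event that $o_m$ is best in $J$. Then $\mathbb P(E_m)\ge1/M-\delta$, and the union of the $E_{m'}$ with $m'\ne m$ has probability at least $1-1/M-\delta$.

For $j$ in a cell, let $R_{m,j}$ be the event that $j$ is a $\pi_m$-record. The choice set $\{l:\pi_m(l)\le\pi_m(j)\}$ shows that $\mathbb P(R_{m,j})\ge1/M-\delta$. This set contains the other markers, so $R_{m,j}$ is disjoint from $E_{m'}$ for $m'\ne m$. Therefore $\mathbb P(E_m\cup R_{m,j})\le1/M+\delta$, and

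$$
\mathbb P(E_m\setminus R_{m,j})\le2\delta. \tag{11}
$$

Let $E'_m$ be the part of $E_m$ on which at most $w/h$ members of cells fail to be $\pi_m$-records. By Markov's inequality,

$$
\mathbb P(E'_m)\ge1/M-\delta-2\delta Gh=1/M-o(1).
$$

**Step 2: An accurate model has few local failures.** Consider a test with $i>w/h$. On $E'_m$, some member of $D\cap C_{q+\mathbf e_m}$ is a $\pi_m$-record, so the choice from $D$ lies in that cell. If $j_m$ is not a local $m$-record, the choice is then outside $\{j_1,\dots,j_M\}$. Such a choice has probability at most $\delta$. Since the $E'_m$ are disjoint,

$$
\sum_m\mathbb P\big(E'_m,\ j_m\text{ is not a local }m\text{-record}\big)\le\delta .
$$

For each $m$, these tests cover all but at most $(M+1)N/h$ members of cells. Using (11) for the uncovered ones gives

$$
\sum_m\mathbb E\big[f_m(u)\mathbf 1_{E'_m}\big]\le\delta n\Big(1+\frac{2M(M+1)}h\Big)\le\Big(1+\frac3M\Big)\delta n .
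$$

Draw $M$ independent consumers, and let $\mathcal E$ be the event that consumer $m$ falls in $E'_m$ for every $m$. Then $\mathbb P(\mathcal E)\ge M^{-M}-o(1)$, and

$$
\mathbb E\Big[\sum_mf_m(u^m)\,\Big|\,\mathcal E\Big]\le(1+o(1))(M+3)\delta n. \tag{12}
$$

**Step 3: For some target, every model has many local failures.** Fix the $M$ shock vectors and restrict utilities to the cells. The term $\beta^1\cdot x_j$ can be absorbed into $\eta_j$. So $(u^1,\dots,u^M)$ ranges over an affine subspace $H\subset\mathbb R^{MN}$ of dimension at most $N+(M-1)K$. Its codimension is at least

$$
d=(M-1)(N-K)=(M-1)s-O(1).
$$

Put

$$
f=\Big\lfloor(M-2)\frac{s\log s}{\log n}\Big\rfloor,\qquad z=\frac s{MG(1+\log n)}.
$$

By (1), $f$ and $z$ tend to infinity, $\log z\sim\log s$, and $z/f\to0$.

If $\sum_mf_m(u^m)\le f$, changing at most $f$ coordinates produces a vector increasing along all $MG$ cell orderings. Freeing $f$ given coordinates lowers the codimension of $H$ by at most $f$. By Lemma 3, the probability over the target that $H$ contains a point with $\sum_mf_m(u^m)\le f$ is at most

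$$
\binom{MN}f z^{f-d}e^s\le\Big(\frac{eMnz}f\Big)^fz^{-d}e^s\le n^fz^{-d}e^s\le\exp\big(-(1-o(1))s\log s\big).
$$

By Fubini's theorem, we can fix a target for which the shocks permitting $\sum_mf_m(u^m)\le f$ have probability $o(1)$. This set of shocks does not depend on the fitted model. Since $\mathbb P(\mathcal E)$ stays away from zero, the left side of (12) is at least $(1-o(1))f$. Hence

$$
\delta\ge(1-o(1))\,\frac{M-2}{M+3}\,\phi .
$$

As $M$ is arbitrary, the proposition follows. ∎

## References

Chang, H., Y. Narita and K. Saito (2026). Approximating choice data by discrete choice models. arXiv:2205.01882; first version 2022.

Chierichetti, F., R. Kumar and A. Tomkins (2021). Light RUMs. *Proceedings of Machine Learning Research* 139, 1888–1897.

Cover, T. M. (1967). The number of linearly inducible orderings of points in $d$-space. *SIAM Journal on Applied Mathematics* 15, 434–439.

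Gale, D. (1963). Neighborly and cyclic polytopes. *Proceedings of Symposia in Pure Mathematics* 7, 225–232.

Good, I. J. and T. N. Tideman (1977). Stirling numbers and a geometric structure from voting theory. *Journal of Combinatorial Theory A* 23, 34–45.

Grinberg, V. S. and S. V. Sevast'yanov (1980). Value of the Steinitz constant. *Functional Analysis and Its Applications* 14, 125–126.

Halász, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. *Periodica Mathematica Hungarica* 8, 197–211.

Kabluchko, Z., V. Vysotsky and D. Zaporozhets (2017). Convex hulls of random walks: Expected number of faces and face probabilities. *Advances in Mathematics* 320, 595–629.

Kamiya, H., A. Takemura and H. Terao (2011). Ranking patterns of unfolding models of codimension one. *Advances in Applied Mathematics* 47, 379–400.

Katz, J. and L. Trevisan (2000). On the efficiency of local decoding procedures for error-correcting codes. *Proceedings of the 32nd ACM Symposium on Theory of Computing*, 80–86.

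Macdonald, I. G. (1995). *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford University Press.

McFadden, D. and K. Train (2000). Mixed MNL models for discrete response. *Journal of Applied Econometrics* 15, 447–470.

Norets, A. and S. Takahashi (2013). On the surjectivity of the mapping between utilities and choice probabilities. *Quantitative Economics* 4, 149–155.

Zaslavsky, T. (1975). Facing up to arrangements: Face-count formulas for partitions of space by hyperplanes. *Memoirs of the American Mathematical Society* 154.
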